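\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Mixed order Schr\"odinger equation: a short proof]{Positive solutions of a mixed order nonlinear Schr\"odinger equation without kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dipierro, Su, Valdinoci and Zhang proved that, for $n\ge2$, $s\in(0,1)$ and subcritical $p>1$, the equation
\[
-\Delta u+(-\Delta)^su+u=u^p\quad\text{in }\R^n
\]
has a classical, positive, radial solution comparable to $|x|^{-n-2s}$ at infinity.

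We give a short, self-contained proof for the whole range of parameters. Regularity is inherited from the Gaussian kernel, and both decay bounds come from comparison with one explicit function. No pointwise estimate of the mixed heat or Bessel kernel is needed, and neither is Calder\'on--Zygmund or Schauder theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the mixed local/nonlocal Schr\"odinger equation
\begin{equation}\label{eq}
\LL u+u=u^p\quad\text{in }\R^n,\qquad\text{where }\LL:=-\Delta+(-\Delta)^s.
\end{equation}
Here $s\in(0,1)$. Setting $J(z):=c_{n,s}|z|^{-n-2s}$, we have, for bounded $u\in C^2(\R^n)$,
\begin{equation}\label{frac}
\begin{split}
(-\Delta)^su(x)&={\rm P.V.}\int_{\R^n}\big(u(x)-u(y)\big)J(x-y)\,dy\\
&=\frac12\int_{\R^n}\big(2u(x)-u(x+z)-u(x-z)\big)J(z)\,dz.
\end{split}
\end{equation}
We fix $c_{n,s}$ by requiring that $\int_{\R^n}(1-\cos (z\cdot\xi))J(z)\,dz=|\xi|^{2s}$. Any other positive value only puts a constant in front of $|\xi|^{2s}$ and leaves the proofs unchanged. The standing assumptions are $n\ge2$ and $1<p<\frac{n+2}{n-2}$, with no upper bound on $p$ if $n=2$. We will use them in the form
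\begin{equation}\label{sub}
0<\frac{p-1}{p+1}<\frac2n.
\end{equation}
A \emph{classical solution} is a function $u\in C^2(\R^n)$ which satisfies \eqref{eq} at every point and tends to zero at infinity. If $u$ changes sign, $u^p$ stands for $|u|^{p-1}u$.

For the Laplacian alone, the existence and symmetry of positive solutions are classical, see \cite{Strauss,GNN}. For the fractional Laplacian alone, existence, symmetry and power-type decay were obtained by Felmer, Quaas and Tan \cite{FQT}. The mixed case was settled by Dipierro, Su, Valdinoci and Zhang \cite{DSVZ}. They first derive pointwise bounds for the heat and Bessel kernels of $\LL$, and for derivatives of the latter, from contour integrals of Bessel functions at two different scales. They then develop a $W^{2,q}$ theory, a localized bootstrap and interior Schauder estimates, and build barriers from Bessel kernels. Their results are in turn used in \cite{SZZ,SX}.

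Our aim is to show that the main theorem of \cite{DSVZ} requires none of this analysis. The proof has three steps:
\begin{itemize}
\item We minimize among radial functions, so that the solution is symmetric by construction.
\item We observe that $(\LL+1)^{-1}$ gains integrability and one derivative. Using the gain of a derivative twice makes the solution classical.
\item We compare the solution, from above and from below, with multiples of the single function $(R^2+|x|^2)^{-(n+2s)/2}$.
\end{itemize}

The corresponding statements are as follows.

\begin{Theorem}[Existence of radial weak solutions]\label{th:ex}
Equation \eqref{eq} has a radial weak solution $u\in H^1(\R^n)$ with $u\ge0$ and $u\not\equiv0$.
\end{Theorem}

To study regularity, we write $\hat f(\xi):=\int_{\R^n} e^{-ix\cdot\xi}f(x)\,dx$ and consider the heat and Bessel kernels
\begin{equation}\label{kernels}
\HH_t(x):=\frac1{(2\pi)^n}\int_{\R^n}e^{-t(|\xi|^2+|\xi|^{2s})+ix\cdot\xi}\,d\xi
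\qquad\text{and}\qquad
\K(x):=\int_0^{+\infty}e^{-t}\,\HH_t(x)\,dt.
\end{equation}
The only property of $\HH_t$ that we use is that it is an average of translates of a Gaussian. This fact is well known, see for instance Song and Vondra\v{c}ek \cite{SV} and Biagi, Punzo and Vecchi \cite{BPV}. Deducing H\"older estimates from $L^1$ bounds on the derivatives of a heat kernel is also a standard method; see Jakobsen, Lien and Rutkowski \cite{JLR} for parabolic equations with mixed operators. Here it yields the regularity found in \cite[Theorems~1.2--1.4]{DSVZ} in one go.

\begin{Theorem}[$C^{2,\alpha}$-regularity]\label{th:reg}
Every weak solution $u$ of \eqref{eq} is a classical solution. The quantity $M:=\|u\|_{L^\infty}$ is bounded in terms of $n$, $s$, $p$ and $\|u\|_{H^1}$ and, for all $\alpha\in(0,1)$,
\[
\|u\|_{C^{1,\alpha}}\le CM^p\qquad\text{and}\qquad\|u\|_{C^{2,\alpha}}\le C\big(M^p+M^{2p-1}\big),
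\]
with $C=C(n,s,p,\alpha)$. If $u\ge0$ and $u\not\equiv0$, then $u>0$ in $\R^n$.
\end{Theorem}

The main result is \cite[Theorem~1.5]{DSVZ}.

\begin{Theorem}[Qualitative properties of positive solutions]\label{th:main}
There exist a classical, positive, radially symmetric solution $u$ of \eqref{eq} and constants $0<C_1\le C_2$ such that
\begin{equation}\label{decay}
\frac{C_1}{|x|^{n+2s}}\le u(x)\le\frac{C_2}{|x|^{n+2s}}\qquad\text{whenever }|x|\ge1.
\end{equation}
\end{Theorem}

As in \cite{DSVZ}, we also prove that \emph{every} classical positive solution satisfies \eqref{decay} and is radial about some point (Theorems~\ref{th:decay} and~\ref{th:sym}). The latter fact is not needed for Theorem~\ref{th:main}. We do not recover the pointwise kernel bounds of \cite{DSVZ} or the identification of the Mountain Pass level, which are separate results.

Each of our tools has a precedent, and the contribution of this note is the shorter route obtained by combining them. Radial compactness is due to Strauss \cite{Strauss}, and constrained minimization is applied to \eqref{eq} in \cite{SZZ}. Our barrier estimate is a rescaled case of a lemma of Bonforte and V\'azquez \cite{BV}. Explicit barriers with power tails appear in work on fractional Fisher--KPP equations \cite{CR} and on Schr\"odinger equations for the fractional $p$-Laplacian \cite{DQ}. The use of distant mass at a touching point, which gives our lower bound, is familiar from Silvestre's H\"older estimates \cite{Sil}. The proof of Theorem~\ref{th:sym} follows the direct method of moving planes of Chen, Li and Li \cite{CLL}. Everything that we take from these works is proved below.

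Sections~\ref{sec:ex}, \ref{sec:reg} and~\ref{sec:qual} contain the proofs of Theorems~\ref{th:ex}, \ref{th:reg} and~\ref{th:main}, respectively. The few facts needed about $\K$ are checked in Appendix~\ref{app}. All norms are taken over $\R^n$, and the constant $C$ may change from line to line.

\section{Existence of weak solutions}\label{sec:ex}

\subsection{Functional framework}
Let $m(\xi):=1+|\xi|^2+|\xi|^{2s}$. For $u,v\in H^1(\R^n)$, set
\[
\langle u,v\rangle_s:=\int_{\R^n}(uv+\nabla u\cdot\nabla v)\,dx+\frac12\iint_{\R^{2n}}\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)J(x-y)\,dx\,dy.
\]
By Plancherel's Theorem, this equals $(2\pi)^{-n}\int_{\R^n} m\,\hat u\,\overline{\hat v}\,d\xi$. Since $|\xi|^{2s}\le1+|\xi|^2$, the associated norm $\|\cdot\|_s$ is equivalent to the $H^1$-norm. It is invariant under orthogonal changes of variables and satisfies $\|\,|u|\,\|_s\le\|u\|_s$. By \eqref{sub}, the space $H^1(\R^n)$ embeds in $L^{p+1}(\R^n)$.

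\begin{Definition}[Weak solution]
A weak solution of \eqref{eq} is a function $u\in H^1(\R^n)$ such that $\langle u,\varphi\rangle_s=\int_{\R^n}u^p\varphi\,dx$ for all $\varphi\in H^1(\R^n)$.
\end{Definition}

Let $H^1_{\rm rad}$ be the closed subspace of radial functions in $H^1(\R^n)$.

\begin{Lemma}[Strauss]\label{lem:strauss}
The embedding of $H^1_{\rm rad}$ in $L^{p+1}(\R^n)$ is compact.
\end{Lemma}

\begin{proof}
For radial $v\in C_c^\infty(\R^n)$, we have $r^{n-1}v(r)^2\le2\int_r^{+\infty}|vv'|\,t^{n-1}\,dt\le C\|v\|_{H^1}^2$. By density, it follows that
\[
\int_{\R^n\setminus B_r}|v|^{p+1}\,dx\le Cr^{-\frac{(n-1)(p-1)}2}\|v\|_{H^1}^{p+1}\qquad\text{for all }v\in H^1_{\rm rad}.
\]
The tails are thus uniformly small on bounded sets, and the Rellich--Kondrachov Theorem applies in $B_r$.
\end{proof}

\subsection{Minimization among radial functions}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
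By Lemma~\ref{lem:strauss} and the weak lower semicontinuity of the norm,
\[
\ell:=\inf\big\{\|v\|_s^2\,:\,v\in H^1_{\rm rad},\ \|v\|_{L^{p+1}}=1\big\}
\]
is attained at some $v$. In particular $\ell>0$, and replacing $v$ with $|v|$ we may take $v\ge0$. The Lagrange multiplier rule gives
\begin{equation}\label{EL}
\langle v,\varphi\rangle_s=\ell\int_{\R^n}v^p\varphi\,dx\qquad\text{for all }\varphi\in H^1_{\rm rad}.
\end{equation}
The right-hand side is a bounded linear functional on all of $H^1(\R^n)$, so it equals $\langle w,\varphi\rangle_s$ for a unique $w\in H^1(\R^n)$. By uniqueness, $w$ is radial, and the choice $\varphi:=v-w$ shows that $w=v$. Hence \eqref{EL} holds for all $\varphi\in H^1(\R^n)$, and $u:=\ell^{1/(p-1)}v$ is the required solution.
\end{proof}

\section{Regularity of weak solutions}\label{sec:reg}

This section relies on the following lemma, proved in Appendix~\ref{app}.

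\begin{Lemma}[Properties of the Bessel kernel]\label{lem:K}
The kernel $\K$ in \eqref{kernels} satisfies:
\begin{itemize}
\item[(a)] $\K>0$, $\K\in L^1(\R^n)$ and $\hat\K=1/m$;
\item[(b)] $\K\in L^r(\R^n)$ whenever $0\le1-\frac1r<\frac2n$;
\item[(c)] $\|\K*f\|_{C^{1,\alpha}}\le C_{n,\alpha}\|f\|_{L^\infty}$ for all $f\in L^\infty(\R^n)$ and $\alpha\in(0,1)$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We have $u^p\in L^{(p+1)/p}\subset L^1+L^2$, and testing the equation with Schwartz functions gives $m\hat u=\widehat{u^p}$. Therefore, by (a),
\begin{equation}\label{conv}
u=\K*u^p.
\end{equation}

\emph{Step 1: boundedness.} Using \eqref{sub}, pick $\delta>0$ such that $\theta:=\frac{p-1}{p+1}+\delta<\frac2n$. Suppose that $u\in L^q$ for some $q\in[p+1,+\infty)$. Then \eqref{conv}, (b) and Young's convolution inequality give
\[
\|u\|_{L^{\tilde q}}\le C\|u\|_{L^q}^p,\qquad\text{where}\quad\frac1{\tilde q}:=\max\Big\{\frac pq-\theta,\,0\Big\}\le\max\Big\{\frac1q-\delta,\,0\Big\}.
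\]
Starting from $q=p+1$, we reach $\tilde q=+\infty$ after a number of steps which depends only on $n$ and $p$. This proves the bound on $M$.

\emph{Step 2: derivatives.} By \eqref{conv} and (c), we have $\|u\|_{C^{1,\alpha}}\le CM^p$, and \eqref{conv} holds everywhere for the continuous representative of $u$. Since $p>1$, the function $u^p$ is $C^1$ with bounded gradient. We may then differentiate \eqref{conv}:
\[
\partial_iu=\K*\big(p|u|^{p-1}\partial_iu\big).
\]
A second use of (c) gives $\|\partial_iu\|_{C^{1,\alpha}}\le CM^{2p-1}$.

\emph{Step 3: conclusion.} Being Lipschitz and square integrable, $u$ tends to zero at infinity. By \eqref{frac}, the function $\LL u$ is continuous, and integration by parts and Fubini's Theorem give $\int_{\R^n}(\LL u+u)\varphi\,dx=\langle u,\varphi\rangle_s$ for all $\varphi\in C_c^\infty(\R^n)$. Hence \eqref{eq} holds at every point. Finally, if $u\ge0$ and $u\not\equiv0$, then $u>0$ by \eqref{conv}, because $\K>0$.
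\end{proof}

\section{Qualitative properties of positive solutions}\label{sec:qual}

\subsection{Power-type decay}
The kernel $\K$ plays no further role. We use instead a function with the expected decay, spread out so widely that $\LL$ acts on it as a small perturbation.

\begin{Lemma}\label{lem:barrier}
Let $\rho(x):=(R^2+|x|^2)^{1/2}$ and $\phi:=\rho^{-n-2s}$. If $R\ge1$ is large enough, depending only on $n$ and $s$, then
\[
|\LL\phi|\le\frac{\phi}2\qquad\text{in }\R^n.
\]
\end{Lemma}

\begin{proof}
The constants in this proof are independent of $R$. Fix $x$ and write $\rho=\rho(x)$. The function $\rho(\cdot)$ is $1$-Lipschitz and $|D^2\phi(y)|\le C\rho(y)^{-n-2s-2}$, so that $|D^2\phi|\le C\rho^{-2}\phi(x)$ in $B_{\rho/2}(x)$. Also, $J(z)\le C\phi(x)$ when $|z|\ge\rho/2$. Splitting the last integral in \eqref{frac} at $|z|=\rho/2$, we obtain
\[
|\LL\phi(x)|\le C\phi(x)\left(\rho^{-2}+\rho^{-2}\int_{|z|<\rho/2}|z|^2J(z)\,dz+\int_{|z|\ge\rho/2}J(z)\,dz+\|\phi\|_{L^1}\right).
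\]
The second and third terms in the bracket are constant multiples of $\rho^{-2s}$, and $\|\phi\|_{L^1}=CR^{-2s}$ by scaling. As $\rho\ge R\ge1$, we conclude that $|\LL\phi|\le CR^{-2s}\phi$.
\end{proof}

\begin{Theorem}\label{th:decay}
Every classical positive solution $u$ of \eqref{eq} satisfies \eqref{decay} for some constants $0<C_1\le C_2$.
\end{Theorem}

\begin{proof}
Let $\phi$ be as in Lemma~\ref{lem:barrier}. Since $|x|\le\rho(x)\le(1+R)|x|$ for $|x|\ge1$, it is enough to find $\epsilon,A>0$ such that $\epsilon\phi\le u\le A\phi$.

If $w\in C^2(\R^n)$ vanishes at infinity and is negative somewhere, then it attains a negative global minimum at some point $x_0$. There $\Delta w(x_0)\ge0$, and so
\begin{equation}\label{min}
\LL w(x_0)\le-\int_{\R^n}\big(w(y)-w(x_0)\big)J(x_0-y)\,dy\le0.
\end{equation}

\emph{Upper bound.} Take a ball outside which $u^{p-1}\le\frac12$, and then $A$ so large that $w:=A\phi-u\ge0$ in this ball. A negative minimum point $x_0$ of $w$ would lie outside the ball and satisfy
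\[
\LL w(x_0)=A\LL\phi(x_0)+u(x_0)-u^p(x_0)\ge\frac{u(x_0)-A\phi(x_0)}2>0,
\]
against \eqref{min}. Hence $u\le A\phi$.

\emph{Lower bound.} Let $a:=\frac12\min_{\overline{B_1}}u>0$, let $\epsilon\in(0,a]$ and set $w:=u-\epsilon\phi$. Since $\phi\le1$, we have $w\ge a$ in $B_1$. Suppose that $w$ has a negative minimum at $x_0$. For $y\in B_1$ we have $|x_0-y|\le2\rho(x_0)$. Keeping only the contribution of $B_1$ in \eqref{min}, we find that
\[
\LL w(x_0)\le-\kappa\,\phi(x_0),\qquad\text{where }\kappa:=2^{-n-2s}c_{n,s}\,a\,|B_1|.
\]
On the other hand, $u(x_0)<\epsilon\phi(x_0)$, whence
\[
\LL w(x_0)=u^p(x_0)-u(x_0)-\epsilon\LL\phi(x_0)\ge-\frac32\,\epsilon\,\phi(x_0).
\]
These inequalities are incompatible for $\epsilon:=\min\{a,\kappa/2\}$. With this choice, $u\ge\epsilon\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The radial solution given by Theorem~\ref{th:ex} is classical and positive by Theorem~\ref{th:reg}, and it satisfies \eqref{decay} by Theorem~\ref{th:decay}.
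\end{proof}

\subsection{Radial symmetry of all positive solutions}
The following complement, which is \cite[Theorem~4.6]{DSVZ}, can be proved without the kernel as well.

\begin{Theorem}\label{th:sym}
Every classical positive solution $u$ of \eqref{eq} is radially symmetric about some point.
\end{Theorem}

\begin{proof}
For $\lambda\in\R$, let
\[
\Sigma_\lambda:=\{x_1>\lambda\},\qquad x^\lambda:=(2\lambda-x_1,x_2,\dots,x_n),\qquad w_\lambda(x):=u(x^\lambda)-u(x).
\]

\emph{Step 1: minimum points.} Suppose that $w_\lambda$ attains its minimum over $\Sigma_\lambda$ at $x\in\Sigma_\lambda$. Since $w_\lambda(y^\lambda)=-w_\lambda(y)$, we have
\[
(-\Delta)^sw_\lambda(x)=-I+2w_\lambda(x)\int_{\Sigma_\lambda}J(x-y^\lambda)\,dy=-I+\frac{b\,w_\lambda(x)}{(x_1-\lambda)^{2s}},
\]
where $b=b(n,s)>0$ and
\[
I:=\int_{\Sigma_\lambda}\big(w_\lambda(y)-w_\lambda(x)\big)\big(J(x-y)-J(x-y^\lambda)\big)\,dy.
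\]
In this integrand the first factor is nonnegative and the second is positive. Moreover $\Delta w_\lambda(x)\ge0$, and $\LL w_\lambda\ge(pu^{p-1}-1)w_\lambda$ by the convexity of $t\mapsto t^p$. Consequently,
\[
0\le I\le\Big(1+b\,(x_1-\lambda)^{-2s}-p\,u^{p-1}(x)\Big)\,w_\lambda(x).
\]
This has two consequences:
\begin{itemize}
\item[(i)] If $w_\lambda(x)=0$, then $I=0$, and so $w_\lambda\equiv0$.
\item[(ii)] If $w_\lambda(x)<0$, then $p\,u^{p-1}(x)\ge1+b\,(x_1-\lambda)^{-2s}$. As $u$ is bounded and vanishes at infinity, this forces $|x|\le R_0$ and $x_1-\lambda\ge d_0$, with $R_0,d_0>0$ independent of $\lambda$.
\end{itemize}

\emph{Step 2: a hyperplane of symmetry.} Let $\Lambda$ be the set of those $\lambda$ for which $w_\lambda$ is negative somewhere in $\Sigma_\lambda$. It is nonempty, since $w_\lambda(0)\to-u(0)$ as $\lambda\to-\infty$. For $\lambda\in\Lambda$, the minimum of $w_\lambda$ over $\Sigma_\lambda$ is attained, because $w_\lambda$ vanishes on $\partial\Sigma_\lambda$ and at infinity. By (ii), we then have $\lambda_0:=\sup\Lambda\le R_0$. Letting $\lambda\searrow\lambda_0$ shows that $w_{\lambda_0}\ge0$ in $\Sigma_{\lambda_0}$.

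Now take $\lambda_k\in\Lambda$ with $\lambda_k\to\lambda_0$. By (ii), a subsequence of the corresponding minimum points converges to some $\bar x\in\Sigma_{\lambda_0}$, and $w_{\lambda_0}(\bar x)\le0$. Thus $\bar x$ is a minimum point with value zero, and (i) gives $w_{\lambda_0}\equiv0$.

\emph{Step 3: conclusion.} Since \eqref{eq} is invariant under rotations, $u$ has a hyperplane of symmetry orthogonal to each direction. All these hyperplanes contain the barycenter of the bounded, nonempty, open set $\{u>\frac12\max u\}$. Hence $u$ is invariant under every reflection fixing this point, and is therefore radial about it.
\end{proof}

\appendix

\section{Properties of the Bessel kernel}\label{app}

We first recall why, for each $t>0$, there is a probability measure $\mu_t$ on $\R^n$ with $\hat\mu_t(\xi)=e^{-t|\xi|^{2s}}$, namely the symmetric stable law. For $\epsilon>0$, the measure $\nu_\epsilon:=\chi_{\{|z|>\epsilon\}}J(z)\,dz$ is finite, and the probability measure $e^{-t\nu_\epsilon(\R^n)}\sum_{k\ge0}t^k\nu_\epsilon^{*k}/k!$ has Fourier transform
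\[
\exp\left(-t\int_{|z|>\epsilon}\big(1-\cos(z\cdot\xi)\big)J(z)\,dz\right)\longrightarrow e^{-t|\xi|^{2s}}\qquad\text{as }\epsilon\to0.
\]
The claim follows from L\'evy's Continuity Theorem \cite[Chapter~XV]{Feller}: a pointwise limit of Fourier transforms of probability measures, if continuous, is itself the Fourier transform of a probability measure.

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $g_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}$. Comparing Fourier transforms, we see that $\HH_t=g_t*\mu_t$. Hence $\HH_t$ is positive and smooth and, by Minkowski's inequality and scaling,
\begin{equation}\label{gauss}
\|D^k\HH_t\|_{L^r}\le\|D^kg_t\|_{L^r}=C\,t^{-\frac k2-\frac n2\left(1-\frac1r\right)}\qquad\text{for }k\in\{0,1,2\}\text{ and }r\ge1.
\end{equation}
Integrating the case $k=0$ against $e^{-t}\,dt$ gives (b). In particular $\K\in L^1(\R^n)$, and Fubini's Theorem gives $\hat\K=\int_0^{+\infty}e^{-tm}\,dt=1/m$. This proves (a).

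For (c), let $\|f\|_{L^\infty}\le1$ and $F_t:=\HH_t*f$, so that $\K*f=\int_0^{+\infty}e^{-t}F_t\,dt$. By \eqref{gauss} with $r=1$, we have $|F_t|\le1$, $|\nabla F_t|\le Ct^{-1/2}$ and
\[
|\nabla F_t(x)-\nabla F_t(y)|\le C\min\big\{t^{-1/2},\,t^{-1}|x-y|\big\}\le C\,t^{-\frac{1+\alpha}2}|x-y|^\alpha.
\]
Since $\alpha<1$, all three bounds are integrable against $e^{-t}\,dt$. We may thus differentiate under the integral sign, and (c) follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPV} S.~Biagi, F.~Punzo and E.~Vecchi, \emph{Global solutions to semilinear parabolic equations driven by mixed local-nonlocal operators}, arXiv:2406.17731.

\bibitem{BV} M.~Bonforte and J.~L.~V\'azquez, \emph{Quantitative local and global a priori estimates for fractional nonlinear diffusion equations}, Adv. Math. \textbf{250} (2014), 242--284.

\bibitem{CR} X.~Cabr\'e and J.-M.~Roquejoffre, \emph{The influence of fractional diffusion in Fisher-KPP equations}, Comm. Math. Phys. \textbf{320} (2013), 679--722.

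\bibitem{CLL} W.~Chen, C.~Li and Y.~Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. \textbf{308} (2017), 404--437.

\bibitem{DQ} L.~M.~Del Pezzo and A.~Quaas, \emph{Spectrum of the fractional $p$-Laplacian in $\R^N$ and decay estimate for positive solutions of a Schr\"odinger equation}, arXiv:1812.00925.

\bibitem{DSVZ} S.~Dipierro, X.~Su, E.~Valdinoci and J.~Zhang, \emph{Qualitative properties of positive solutions of a mixed order nonlinear Schr\"odinger equation}, Discrete Contin. Dyn. Syst. \textbf{45} (2025), 1948--2000. Theorem numbers refer to arXiv:2411.09941.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{FQT} P.~Felmer, A.~Quaas and J.~Tan, \emph{Positive solutions of the nonlinear Schr\"odinger equation with the fractional Laplacian}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{142} (2012), 1237--1262.

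\bibitem{GNN} B.~Gidas, W.-M.~Ni and L.~Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in Mathematical Analysis and Applications, Part~A, Academic Press, New York, 1981, 369--402.

\bibitem{JLR} E.~R.~Jakobsen, R.~\O.~Lien and A.~Rutkowski, \emph{A Schauder regularity theory for nonlocal and mixed local-nonlocal viscous Hamilton--Jacobi equations}, arXiv:2512.07999.

\bibitem{Sil} L.~Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. \textbf{55} (2006), 1155--1174.

\bibitem{SV} R.~Song and Z.~Vondra\v{c}ek, \emph{Parabolic Harnack inequality for the mixture of Brownian motion and stable process}, Tohoku Math. J. \textbf{59} (2007), 1--19.

\bibitem{Strauss} W.~A.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. \textbf{55} (1977), 149--162.

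\bibitem{SX} X.~Su and S.~Xu, \emph{Qualitative properties of positive solutions to mixed local and nonlocal critical problems in $\R^n$}, arXiv:2512.21873.

\bibitem{SZZ} X.~Su, C.~Zhang and J.~Zhang, \emph{Uniqueness and nondegeneracy of ground states of $-\Delta u+(-\Delta)^su+u=u^{p+1}$ in $\R^n$ when $s$ is close to $0$ and $1$}, arXiv:2410.19616.

\end{thebibliography}

\end{document}
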